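\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\sA{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tv}[1]{\left\|#1\right\|_{TV}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Polymer chains in strong shear flow]{Relaxation and shear thinning of finitely extensible polymer chains in strong shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a bead-spring chain in a shear flow of large rate $\gamma$. The springs are kept below a maximal length by a singular force, the number of beads is arbitrary, and weak hydrodynamic interactions are allowed. We prove that the mixing time of the chain is of exact order $\gamma^{-2/3}$ in the plane and $\gamma^{-2/3}\log\gamma$ in space. We also prove that the viscosity and the first normal stress coefficient are asymptotic to positive multiples of $\gamma^{-2/3}$ and $\gamma^{-4/3}$, with constants that do not depend on the spring law. No closure approximation is made.
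\end{abstract}

\maketitle

\section{Introduction}

Bead-spring chains are the basic molecular model of a dilute polymer solution. Linear springs give a viscosity that does not decrease in strong shear, contrary to experiments. This is one reason for using finitely extensible springs, such as the FENE spring of Warner \cite{Wa} and the wormlike spring of Marko and Siggia \cite{MS}. We refer to \cite{BCAH}, \cite{Ot} for the modelling, and to \cite{BS}, \cite{Ma} for the existence theory of the coupled fluid-polymer system.

Finite extensibility is a constraint on the state of the chain, enforced by a drift that blows up at the boundary of the configuration space. The price is that the moment equations do not close and the steady state in shear is not explicit. What is known for large shear rates comes from closures, scaling arguments and simulations, and it leads to two predictions.

The first concerns time scales. A polymer in strong shear tumbles, with a characteristic time of order $\gamma^{-2/3}$, where $\gamma$ is the shear rate; see \cite{CKLT}, \cite{PT}, \cite{STSC1} and the experiments in \cite{GS}. One therefore expects the flow to accelerate the relaxation to the steady state. For dumbbells in a fixed flow, exponential convergence was obtained in \cite{JLLO}, \cite{ACM}, and the stationary equation was studied in \cite{Ch}. These works do not give a rate that increases with $\gamma$.

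The second concerns the stress. The Peterlin closure gives a viscosity of order $\gamma^{-2/3}$ and a first normal stress coefficient of order $\gamma^{-4/3}$, see \cite{BCAH}. Computations for FENE chains support the exponent $-2/3$, also in the presence of hydrodynamic interactions; see \cite{PP} and the review of the literature in \cite{Pan}. For wormlike springs, viscosity exponents close to $-1/2$ have been reported \cite{HSL}, \cite{STSC2}. We are not aware of a proof of either prediction for chains. The purpose of this note is to prove both, and to decide the role of the spring law.

Let us describe the model. The chain consists of $N$ springs $q_1,\dots,q_N\in\R^d$, with $d=2$ or $d=3$. We write $q_i=(x_i,y_i,z_i)$, and $q=(x,y,z)$ with $x,y,z\in\R^N$. If $d=2$, the variable $z$ is omitted everywhere. The configuration space and the spring forces are
$$
\Omega=\{q:\ |q_i|<1\ \text{ for all } i\},\qquad F_i(q)=\lambda_i(|q_i|)\,q_i\,,
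$$
where $\lambda_i(r)\to\infty$ as $r\to1$. In the velocity field $(\gamma y,0,0)$ the chain obeys
\begin{equation}\label{sde}
dq=\big(\gamma\,(y,0,0)-MF+\dive M\big)\,dt+\sqrt2\,M^{1/2}\,dw\,,
\end{equation}
where $w$ is a standard Brownian motion in $\R^{dN}$. The mobility is
\begin{equation}\label{mob}
M(q)=\diag(A,\dots,A)+H(q)\,.
\end{equation}
Here the Rouse matrix $A$ acts on each of $x,y,z$, and $H$ accounts for the hydrodynamic interactions. The case $H=0$ is the free-draining chain. The law of $q$ solves the Fokker-Planck equation
\begin{equation}\label{fp}
\partial_t\psi+\gamma\,y\cdot\nabla_x\psi=\dive\big(M(\nabla\psi+F\psi)\big)\qquad\text{in }\Omega .
\end{equation}
Let $\Pi_t(q,\cdot)$ be the transition probabilities and $\mu_\gamma$ the invariant measure (see Proposition \ref{wp}). The mixing time is
$$
T_\gamma=\inf\Big\{t:\ \sup_{q\in\Omega}\tv{\Pi_t(q,\cdot)-\mu_\gamma}\le\tfrac14\Big\}.
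$$
By Kramers' formula for the stress, the polymer viscosity and the first normal stress coefficient are
$$
\eta(\gamma)=\frac1\gamma\int\sum_i\lambda_i\,x_iy_i\,d\mu_\gamma\,,\qquad
\Psi(\gamma)=\frac1{\gamma^2}\int\sum_i\lambda_i\,(x_i^2-y_i^2)\,d\mu_\gamma\,.
$$
Our main result is the following.

\begin{thm}\label{main}
Let $d\in\{2,3\}$, $N\ge1$, and let $A$ be a symmetric positive definite $N\times N$ matrix. There exists $h_0=h_0(A)>0$ with the following property. Assume that the springs satisfy \eqref{H1} and that $H$ satisfies \eqref{H2} with $h\le h_0$. Then there are $c,C,\gamma_0>0$ such that:
\vskip0.4em
(i) for $\gamma\ge\gamma_0$ and $t\ge0$,
$$
\sup_{q\in\Omega}\tv{\Pi_t(q,\cdot)-\mu_\gamma}\le C\,\gamma^{2(d-2)}\exp\big(-c\,\gamma^{2/3}t\big),
$$
and
$$
c\,\gamma^{-2/3}(\log\gamma)^{d-2}\le T_\gamma\le C\,\gamma^{-2/3}(\log\gamma)^{d-2}\,;
$$

(ii) if $q$ is the stationary solution of \eqref{sde}, the process
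$$
s\longmapsto\big(x,\ \gamma^{1/3}y,\ \gamma^{1/3}z\big)(\gamma^{-2/3}s)
$$
converges in law, as $\gamma\to\infty$, to a stationary solution of the reflected system \eqref{lim};
\vskip0.4em
(iii) there exist $\eta_*,\Psi_*\in(0,\infty)$ such that
$$
\lim_{\gamma\to\infty}\gamma^{2/3}\eta(\gamma)=\eta_*\,,\qquad \lim_{\gamma\to\infty}\gamma^{4/3}\Psi(\gamma)=\Psi_*\,.
$$

The limit process and the constants $\eta_*,\Psi_*$ depend on $A$ and $H$, but not on the spring laws $\lambda_i$.
\end{thm}

In particular, FENE and wormlike chains have the same exponents, and even the same prefactors in the units of \eqref{sde}. For a fixed chain covered by the theorem, any other exponent can only describe an intermediate range of shear rates. The logarithm in (i) is the time that the chain needs to shrink from size $1$ to size $\gamma^{-1/3}$ in the vorticity direction $z$, on which the flow does not act directly.

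The proof has three ingredients. The first is a pair of Lyapunov functions whose estimates are uniform in $\gamma$ and hold up to the boundary of $\Omega$. One of them controls $y$ and the total tension. It contains a mixed term $x\cdot A^{-1}y$, as is usual for kinetic equations \cite{Vi}. The other controls $z$. It expresses the fact that thermal motion in $y$ forces \emph{every} spring to become taut from time to time, and that a taut spring contracts in $z$. The second ingredient is the identification of a limit system, in which the singular force is replaced by a reflection. The third is a coupling in the interior of $\Omega$ that survives the loss of ellipticity as $\gamma\to\infty$. These are combined through Harris' theorem, in the form given by Hairer and Mattingly \cite{HM}.

Two restrictions should be kept in mind. The number of springs is fixed, and we do not track the dependence of the constants on $N$. Moreover, the hydrodynamic interactions must be weak, and we do not know whether the theorem holds without this condition.

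\section{Notations and assumptions}

We assume that each $\lambda_i:[0,1)\to[0,\infty)$ is locally Lipschitz and that
\begin{equation}\label{H1}
\liminf_{r\to1}\,(1-r)\,\lambda_i(r)>1\,.
\end{equation}
This covers FENE springs, $\lambda(r)=b/(1-r^2)$ with $b>2$, and wormlike springs, for which $\lambda(r)$ is of order $(1-r)^{-2}$.

The matrix $H(q)$ is symmetric and of class $C^2$ on $\R^{dN}$. We assume that
\begin{equation}\label{H2}
\|H\|_{C^2(\R^{dN})}\le h\,,\qquad H(Oq)=O\,H(q)\,O\,,
\end{equation}
where $O$ is the reflection $y\mapsto-y$ or the reflection $z\mapsto-z$. This is the case if the beads interact through a smooth isotropic regularization of the Oseen tensor, multiplied by a small coupling constant. We denote the $N\times N$ blocks of $H$ by $H^{xx},H^{xy}$, and so on. By \eqref{H2}, $H^{xy}$ and $H^{yz}$ are odd in $y$, while $H^{xz}$ and $H^{yz}$ are odd in $z$. Hence
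\begin{equation}\label{odd}
|H^{xy}|+|H^{yz}|\le Ch|y|\,,\qquad |H^{xz}|+|H^{yz}|\le Ch|z|\,.
\end{equation}
The threshold $h_0$ will be decreased finitely many times, always in terms of $A$ alone. In particular, $M$ is uniformly elliptic and $M^{1/2}$ is Lipschitz.

For $u,v\in\R^N$ we write $u\cdot v$ and $|u|$ for the Euclidean product and norm, and we set $\langle u,v\rangle=u\cdot A^{-1}v$ and $\|u\|^2=\langle u,u\rangle$. We also put $\|q\|^2=\|x\|^2+\|y\|^2+\|z\|^2$. The total variation distance is $\tv{\mu-\nu}=\sup_E|\mu(E)-\nu(E)|$. The letters $c,C$ denote positive constants independent of $\gamma$, and $f\asymp g$ means $cg\le f\le Cg$. Every constant that multiplies $h$ depends only on $A$.

\section{The Fokker-Planck equation}

The generator of \eqref{sde} is
$$
\cL\varphi=\gamma\,y\cdot\nabla_x\varphi+\dive(M\nabla\varphi)-MF\cdot\nabla\varphi\,.
$$
We first check that \eqref{fp} needs no boundary condition. The arguments are classical. We use the cut-off criterion for recurrence \cite{FOT}, and we rule out a loss of mass by means of a bounded function whose image under $\cL$ diverges at the boundary, as is done for singular drifts in \cite{PR}.

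\begin{prop}\label{wp}
For every $\gamma\ge0$ and every starting point, the solution of \eqref{sde} stays in $\Omega$ for all times, and $\E\int_0^t\sum_i\lambda_i<\infty$. It has a unique invariant probability $\mu_\gamma$, and $\sum_i\lambda_i\in L^1(\mu_\gamma)$.
\end{prop}

\begin{proof}
The coefficients are locally Lipschitz, so the solution exists up to the exit time $\zeta$ from $\Omega$. Let first $\gamma=0$. Then $\cL=e^{\Phi}\dive(e^{-\Phi}M\nabla\,\cdot\,)$, where $\Phi(q)=\sum_i\int_0^{|q_i|}r\lambda_i(r)\,dr$. By \eqref{H1}, $e^{-\Phi}\le C\prod_i(1-|q_i|)^\beta$ for some $\beta>1$. The function $g(q)=\E_q\,e^{-\zeta}$ takes values in $[0,1]$ and solves $\cL g=g$ in $\Omega$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set $\chi_k=\prod_i\chi(k(1-|q_i|))$. Multiplying the equation by $g\chi_k^2e^{-\Phi}$, we get
$$
\int g^2\chi_k^2\,e^{-\Phi}\le\int g^2\,M\nabla\chi_k\cdot\nabla\chi_k\,e^{-\Phi}\le Ck^{1-\beta}\longrightarrow0\,.
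$$
So $g=0$ and $\zeta=\infty$. The shear is a bounded drift, hence $\zeta=\infty$ for every $\gamma$ by Girsanov's theorem.

Next we compute
\begin{equation}\label{normq}
\cL\|q\|^2=2\gamma\langle x,y\rangle-2\sum_i\lambda_i|q_i|^2+O\Big(1+h\sum_i\lambda_i\Big).
\end{equation}
Since $\sum_i\lambda_i\le C+4\sum_i\lambda_i|q_i|^2$, the right-hand side is at most $C(1+\gamma)-\frac14\sum_i\lambda_i$ for small $h$. As $\|q\|$ is bounded, the time averages of $\E\sum_i\lambda_i$ over $[0,t]$, $t\ge1$, are bounded. The function $\sum_i\lambda_i$ tends to $+\infty$ at $\partial\Omega$, so the time-averaged laws are tight in $\Omega$. Any limit is an invariant probability, and it integrates $\sum_i\lambda_i$ by Fatou's lemma. It is unique because the diffusion is elliptic and $\Omega$ is connected.
\end{proof}

It follows that Dynkin's formula holds for all functions in $C^2(\overline\Omega)$. We now introduce the variables adapted to large $\gamma$:
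$$
\eps=\gamma^{-1/3},\qquad t=\eps^2s,\qquad q=(X,\eps Y,\eps Z),\qquad p=(X,Y,Z).
$$
Note that $|X|+\eps|Y|+\eps|Z|\le C$. We define the rescaled tensions by
$$
\ell_i=\eps^2\lambda_i\,,\qquad \ell=\diag(\ell_1,\dots,\ell_N)\,,\qquad|\ell|=\sum_i\ell_i\,.
$$
With $Jp=(Y,0,0)$ and $D=\diag(\eps I,I,I)$, equation \eqref{sde} becomes
\begin{equation}\label{resc}
dp=Jp\,ds+\eps D\,(\dive M-MF)\,ds+\sqrt2\,D\,M^{1/2}\,dw\,,
\end{equation}
where $M$, $\dive M$ and $F$ are evaluated at $q$. We call $\cG=\eps^2\cL$ its generator, $Q^\eps_s$ its transition kernel and $\mu^\eps$ its invariant measure. We have $\cG(fg)=f\cG g+g\cG f+2\Gamma(f,g)$, where $\Gamma(f,g)=MD\nabla f\cdot D\nabla g$. The $Y$-component of the elastic drift is
\begin{equation}\label{driftY}
-M^{yy}\ell Y-\eps^{-1}H^{yx}\ell X-H^{yz}\ell Z\,,
\end{equation}
and the $Z$-component is analogous. Using \eqref{odd} and the bound on $\eps|Y|+\eps|Z|$, we find
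\begin{equation}\label{drifts}
\begin{split}
\cG X&=Y-A\ell X+O\big(h|\ell|+h\eps^2\big),\\
\cG Y&=-A\ell Y+O\big(h|\ell||Y|+h\eps\big),\\
\cG Z&=-A\ell Z+O\big(h|\ell||Z|+h\eps\big).
\end{split}
\end{equation}
From now on $\eps$ is so small that
\begin{equation}\label{ella}
|\ell|\le1+4a\,,\qquad\text{where } a:=\sum_i\ell_i|q_i|^2 .
\end{equation}

\subsection{Lyapunov functions}
Set
$$
R=(1+\|Y\|^2)^{1/2},\qquad \kappa=\max_{\overline\Omega}\|q\|,\qquad
W=\Big(4\kappa+\frac{\|q\|^2}{4\kappa}\Big)R-\langle X,Y\rangle\,.
$$
Then $3\kappa R\le W\le6\kappa R$. Since $\eps R\le C$, we also have $|D\nabla W|\le C$.

\begin{lem}\label{lemW}
We have
\begin{equation}\label{GW}
\cG W\le-cR\,(R+|\ell|)+C\,,\qquad \cG W^4\le-cR^4(R+|\ell|)+C\,.
\end{equation}
\end{lem}

\begin{proof}
Let $b=Y\cdot\ell Y$. From \eqref{drifts} and \eqref{normq},
\begin{align*}
\cG R&=-b/R+O(1+h|\ell|R),\\
\cG\|q\|^2&=2\langle X,Y\rangle-2a+O(1+h|\ell|),\\
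\cG\langle X,Y\rangle&=\|Y\|^2-2X\cdot\ell Y+O(1+h|\ell|R),
\end{align*}
and $\Gamma(R,\|q\|^2)=O(1)$. Since $\langle X,Y\rangle\le\kappa R$ and $|X\cdot\ell Y|\le\sqrt{ab}$, this gives
$$
\cG W\le-\frac{4\kappa b}{R}+\frac{R^2}2-\frac{aR}{2\kappa}-\|Y\|^2+2\sqrt{ab}+CR\,(1+h|\ell|).
$$
We use $2\sqrt{ab}\le4\kappa b/R+aR/(4\kappa)$ and then \eqref{ella}. We obtain
$$
\cG W\le-\frac{R^2}2-\frac{|\ell|R}{16\kappa}+CR\,(1+h|\ell|),
$$
which proves the first inequality for small $h$. The second one follows from $\cG W^4=4W^3\cG W+12W^2\,\Gamma(W,W)$.
\end{proof}

The variable $Z$ is more delicate. The dissipation $Z\cdot\ell Z$ only sees the springs that are taut, and $|\ell|$ gives no information on which ones these are. The next lemma removes this difficulty with a corrector.

\begin{lem}\label{lemU}
There is a smooth function $U$ such that
\begin{equation}\label{GU}
U\asymp R^4(1+|Z|^2)\,,\qquad \cG U\le-cU+C\,.
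\end{equation}
If $d=2$, one can take $U=W^4$.
\end{lem}

\begin{proof}
The case $d=2$ is contained in Lemma \ref{lemW}. Let $d=3$.

\emph{Step 1.} Put $v=A^{-1}Y$ and $G=\sum_iZ_i^2v_i^2$. By \eqref{drifts}, $\cG v_i=-\ell_iY_i+O(h|\ell|R+h\eps)$. Thus, up to the error term, $v_i$ feels the tension of the $i$-th spring only. Moreover $\Gamma(v_i,v_i)=(A^{-1})_{ii}+O(h)$. Using $\eps R\le C$, we get for small $h$ and some $c_0>0$
$$
\cG v_i^2\ge c_0-CR^2\ell_i-Ch|\ell|R^2 .
$$
We also have
$$
\cG Z_i^2=-2Z_i(A\ell Z)_i+O(1+h|\ell||Z|^2),\qquad\Gamma(Z_i^2,v_i^2)=O(R|Z|).
$$
Let $e=Z\cdot\ell Z$. Then $e\le|Z||\ell Z|$ and $|\ell Z|\le\sqrt{e|\ell|}$. Therefore
\begin{equation}\label{GG}
\cG G\ge c_0|Z|^2-CR^2|Z|\sqrt{e|\ell|}-ChR^2|\ell||Z|^2-C(R^2+R|Z|).
\end{equation}

\emph{Step 2.} For $K\ge1$, set
$$
W_1=\big(K^2+K^{-1}W^4\big)\|Z\|^2-G .
$$
We have $0\le G\le CR^2|Z|^2$ and $K^2+K^{-1}W^4\ge2\sqrt K\,W^2$. So $W_1\asymp R^4|Z|^2$ if $K$ is large, with constants depending on $K$. Next, $\cG\|Z\|^2=-2e+O(1+h|\ell||Z|^2)$ and $\Gamma(W^4,\|Z\|^2)=O(R^3|Z|)$. Together with \eqref{GW} and \eqref{GG}, this yields
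\begin{align*}
\cG W_1\le{}&-2K^2e+C_1R^2|Z|\sqrt{e|\ell|}-\frac{c_1}KR^4(R+|\ell|)|Z|^2-\Big(c_0-\frac{C_1}K\Big)|Z|^2\\
&+C_K\big(hR^4|\ell||Z|^2+R^4+R^3|Z|\big),
\end{align*}
where $c_1,C_1$ depend only on $A$. The sum of the first two terms is at most $C_1^2R^4|\ell||Z|^2/(8K^2)$. We fix $K$ so large that $C_1^2/(8K^2)\le c_1/(2K)$ and $C_1/K\le c_0$. Then we take $h\le c_1/(2KC_K)$. All terms containing $|\ell|$ are now absorbed, and Young's inequality applied to $R^3|Z|$ gives
$$
\cG W_1\le-cR^5|Z|^2+CR^4 .
$$
By \eqref{GW}, the function $U=W_1+K'W^4$ satisfies \eqref{GU} for $K'$ large.
\end{proof}

\begin{cor}\label{cor}
Uniformly for small $\eps$, we have
\begin{equation}\label{drift}
Q^\eps_sU\le e^{-cs}U+C\,,\qquad\int U\,d\mu^\eps\le C\,,
\end{equation}
and, for any initial law,
\begin{equation}\label{tension}
\Big(\E\Big[\Big(\int_0^sR\,|\ell|\,du\Big)^2\Big]\Big)^{1/2}\le C\Big(1+s+\big(\E R(0)^2\big)^{1/2}\Big).
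\end{equation}
If $d=2$, then $Q^\eps_1U\le C$ everywhere.
\end{cor}

\begin{proof}
The bounds \eqref{drift} follow from \eqref{GU}. By It\^o's formula and \eqref{GW},
$$
c\int_0^sR|\ell|\,du\le W(0)+Cs+\mathcal M(s),
$$
where the martingale $\mathcal M$ has quadratic variation at most $Cs$. This gives \eqref{tension}. If $d=2$, by \eqref{GW} and Jensen's inequality the function $m(s)=\E W^4(s)$ satisfies $m'\le-cm^{5/4}+C$. Hence $m(1)\le C$, whatever the value of $m(0)$.
\end{proof}

\subsection{An interior estimate}
The noise in the $X$-direction vanishes as $\eps\to0$. The following lemma shows that the kernels are nevertheless continuous near the origin, uniformly in $\eps$. The proof is a coupling by change of measure, of the kind used for degenerate diffusions in \cite{GW}. We denote by $B_r$ the open ball $\{|p|<r\}$.

\begin{lem}\label{overlap}
There exist $r,s_0>0$ such that, for all small $\eps$,
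$$
\tv{Q^\eps_{s_0}(p,\cdot)-Q^\eps_{s_0}(p',\cdot)}\le\tfrac12\qquad\text{for all }p,p'\in B_r\,.
$$
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\hat Q^\eps_s$ be the kernel of the equation
\begin{equation}\label{aux}
d\hat p=J\hat p\,ds+\sqrt2\,D\,M^{1/2}\,dw
\end{equation}
in the whole space. Choose $s_0\le1$, independent of $\eps$, such that a solution starting in $B_{1/4}$ leaves $B_{1/2}$ before time $s_0$ with probability at most $1/16$. In $B_{1/2}$ the drifts of \eqref{resc} and \eqref{aux} differ by $D$ applied to a vector of size $O(\eps)$. By Girsanov's theorem and Pinsker's inequality, the laws of the two processes, stopped on leaving $B_{1/2}$, are at distance $O(\eps)$. Hence
$$
\tv{Q^\eps_{s_0}(p,\cdot)-\hat Q^\eps_{s_0}(p,\cdot)}\le\tfrac18\qquad\text{for }p\in B_{1/4}\text{ and small }\eps .
$$

\emph{Step 2.} Let $\Sigma(\tau)=\int_0^\tau e^{-uJ}D^2e^{-uJ^T}du$, so that $\Sigma'=D^2-J\Sigma-\Sigma J^T$. This matrix acts as $\tau$ on each $Z_i$, and on each pair $(X_i,Y_i)$ as
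$$
\begin{pmatrix}\eps^2\tau+\tau^3/3&-\tau^2/2\\-\tau^2/2&\tau\end{pmatrix},
$$
whose determinant is $\eps^2\tau^2+\tau^4/12$. So, for $\tau\le1$,
\begin{equation}\label{gram}
c\tau^3I\le\Sigma(\tau)\le C\tau I\,,\qquad\tr\big(D\Sigma(\tau)^{-1}D\big)\le C/\tau\,.
\end{equation}
Let $\hat p$ solve \eqref{aux} from $p$. On $[0,s_0)$, let $\hat p'$ start from $p'$ and solve \eqref{aux} with the same noise and the additional drift $-Du$, where
$$
u=D\,\Sigma(s_0-s)^{-1}\Delta\,,\qquad\Delta=\hat p'-\hat p\,.
$$
Set $\Theta=\Sigma(s_0-s)^{-1}\Delta\cdot\Delta$. In It\^o's formula for $\Theta$ the terms containing $J$ cancel, and the drift equals $-|u|^2$ plus the It\^o correction. Since $M^{1/2}$ is Lipschitz, \eqref{gram} bounds this correction by $C|\Delta|^2/(s_0-s)\le C\Theta$. Gronwall's lemma gives
$$
\E\,\Theta(s)+\E\int_0^s|u|^2\le Cs_0^{-3}|p-p'|^2\qquad\text{for }s<s_0\,.
$$
In particular $\E|\Delta(s)|^2\to0$ as $s\to s_0$. By Girsanov's theorem and Pinsker's inequality, the law of $\hat p'(s)$ is within distance $Cs_0^{-3/2}|p-p'|$ of $\hat Q^\eps_s(p',\cdot)$. We let $s\to s_0$ and use the lower semicontinuity of the total variation under weak convergence. This gives
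$$
\tv{\hat Q^\eps_{s_0}(p,\cdot)-\hat Q^\eps_{s_0}(p',\cdot)}\le Cs_0^{-3/2}|p-p'|\,.
$$
For $r$ small the right-hand side is at most $1/4$, and Step 1 concludes the proof.
\end{proof}

\section{The limit system}

We write $V=(Y,Z)$. Let $\sA(X)=M^{xx}(X,0,0)$, and let $\sigma(X)$ be the square root of the $(y,z)$-block of $M(X,0,0)$. Both matrices are Lipschitz and uniformly elliptic, and $\sA=A+O(h)$. Let $\mathcal B(X,V)$ be the matrix with $N$ columns whose $Y$-rows are
$$
\mathcal B^y(X,V)=M^{yy}(X,0,0)\diag(Y)+(Y\cdot\nabla_yH^{yx})(X,0,0)\diag(X),
$$
and whose $Z$-rows are defined in the same way with $z,Z$ in place of $y,Y$. Then $|\mathcal B|\le C|V|$ and $\mathcal B^y=A\diag(Y)+O(h|Y|)$. The limit system is
\begin{equation}\label{lim}
\begin{cases}
dX=Y\,ds-\sA(X)\diag(X)\,dL\,,\\
dV=-\mathcal B(X,V)\,dL+\sqrt2\,\sigma(X)\,dw\,.
\end{cases}
\end{equation}

\begin{defn}\label{defsol}
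A solution of \eqref{lim} is a continuous adapted process $(X,V,L)$, on a filtered space carrying a Brownian motion $w$, which satisfies \eqref{lim} and the following conditions. The process $X$ takes values in $[-1,1]^N$. Each $L_i$ is absolutely continuous and nondecreasing, with $L_i(0)=0$ and $\dot L_i=0$ a.e.\ on $\{|X_i|<1\}$.
\end{defn}

Thus $X$ is reflected in a cube, and $\dot L_i$ is the tension needed to keep the $i$-th spring from exceeding its maximal length. The same tension acts on the transverse variables. For a Langevin process with a related boundary behavior, see \cite{Be}.

\begin{prop}\label{comp}
Let $\eps_n\to0$, and let $p^n=(X^n,V^n)$ solve \eqref{resc} with $\eps=\eps_n$ and $\sup_n\E\,U(p^n(0))<\infty$. Set $L^n_i(s)=\int_0^s\ell_i\,du$. Then $(X^n,V^n,L^n)$ is tight in the space of continuous paths, and every limit is a solution of \eqref{lim}.
\end{prop}

\begin{proof}
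We fix $T>0$, omit the index $n$, and write $|L|=\sum_iL_i$. The symbol $o(1)$ denotes quantities that tend to $0$ in probability, uniformly for times in $[0,T]$.

\emph{Step 1.} By \eqref{GU}, $U(p(s))+C(T-s)$ is a nonnegative supermartingale on $[0,T]$. So $\sup_{[0,T]}|V|$ is bounded in probability. By \eqref{tension}, the same is true of $|L|(T)$. If $|q_i|\le1-\delta$, then $\ell_i\le C_\delta\eps^2$. Otherwise $1-|X_i|\le\delta+\eps|V|$. Since $\delta$ is arbitrary,
\begin{equation}\label{taut}
\int_0^T(1-|X_i|)\,dL_i=o(1).
\end{equation}
The drift of $X$ is $Y-\sA(X)\ell X+O(\eps|V||\ell|+\eps^2)$, and its noise is of order $\eps$. Therefore $X=\tilde X+o(1)$, where
$$
\tilde X(s)=X(0)+\int_0^sY\,du-\int_0^s\sA(X)\diag(X)\,dL\,.
$$
The total variation of $\tilde X$ is bounded in probability. We may thus replace $\tilde X$ by $X$ in integrals against $d\tilde X$, at the cost of an error $o(1)$.

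\emph{Step 2.} We estimate the oscillation of $X$ by the energy method for reflection problems \cite{LS}. For $s\le t\le T$, put
$$
\mathcal I=\int_s^t|Y|\,du,\qquad\omega=\sup_{u\in[s,t]}|X(u)-X(s)|,\qquad\delta L=|L|(t)-|L|(s).
$$
Recall that $A^{-1}\sA=I+O(h)$. Differentiating $\|\tilde X\|^2$ and using \eqref{taut}, we get
$$
(2-Ch)\,\delta L\le C(\mathcal I+\omega)+o(1).
$$
Next we differentiate $\|\tilde X(u)-\tilde X(s)\|^2$ in $u$. Since $|X_i(s)|\le1$, we have
$$
\big(X_i(u)-X_i(s)\big)X_i(u)\ge-\big(1-|X_i(u)|\big).
$$
So \eqref{taut} gives
$$
\omega^2\le C\omega\,\mathcal I+Ch\,\omega\,\delta L+o(1).
$$
For small $h$, these two estimates imply
\begin{equation}\label{modulus}
\omega+\delta L\le C\,\mathcal I+o(1).
\end{equation}
Hence $X$ and $L$ are tight, and their limits are locally Lipschitz.

\emph{Step 3.} By \eqref{driftY} and \eqref{odd},
$$
V(s)=V(0)-\int_0^s\mathcal B^\eps(X,V)\,dL+\mathcal N(s)+o(1),
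$$
where $\mathcal B^\eps\to\mathcal B$ locally uniformly. Here $\mathcal N$ is a martingale whose bracket has a bounded density, equal to $2\sigma(X)^2+o(1)$. It follows that $(V,\mathcal N)$ is tight as well. Stieltjes integrals pass to the limit when the integrands and the monotone integrators converge uniformly. The limit of $\mathcal N$ is a martingale with bracket $2\int\sigma(X)^2ds$, so it has the form $\sqrt2\int\sigma(X)\,dw$. Finally, \eqref{taut} gives the support condition in Definition \ref{defsol}.
\end{proof}

\begin{prop}\label{uniq}
The law of a solution of \eqref{lim} is determined by the law of $(X,V)(0)$. Every solution satisfies $|\dot L|\le C|Y|$. Moreover, for every deterministic starting point and every $r>0$, the event $(X,V)(1)\in B_r$ has positive probability.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\mathsf n=\diag(X)\dot L$ and $S=\{i:|X_i|=1\}$. For a.e.\ $s$, the vector $\mathsf n$ is supported in $S$, and $\dot X_i=0$ for $i\in S$. Hence $\mathsf n_S=(\sA_{SS})^{-1}Y_S$. This shows that $\dot L$ is a Borel function of $(X,Y)$, and that $|\dot L|+|\dot X|\le C|Y|$.

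Let $X,X'$ solve the first equation of \eqref{lim}, with inputs $Y,Y'$ and the same initial point, and put $\Delta=X-X'$. The vectors $\mathsf n,\mathsf n'$ belong to the outer normal cones of the cube at $X,X'$, so $\Delta\cdot(\mathsf n-\mathsf n')\ge0$. Since $\sA$ is Lipschitz,
$$
\frac d{ds}\big(\sA(X)^{-1}\Delta\cdot\Delta\big)\le C(|Y|+|Y'|)|\Delta|^2+C|\Delta||Y-Y'|\,.
$$
By Gronwall's lemma,
\begin{equation}\label{skor}
|\Delta(s)|\le C\exp\Big(C\int_0^s(|Y|+|Y'|)\,du\Big)\int_0^s|Y-Y'|\,du\,.
\end{equation}

\emph{Step 2.} Stop the solution when $|V|$ reaches $k$. Up to that time, the drift of $V$ is a bounded Borel function of $(X,V)$, and it can be removed by Girsanov's theorem. For the resulting system, in which $dV=\sqrt2\,\sigma(X)\,dw$, pathwise uniqueness follows from \eqref{skor}, It\^o's isometry and Gronwall's lemma. By the Yamada-Watanabe theorem \cite{IW}, the joint law of the stopped solution and of its Brownian motion is unique. The Girsanov density is a fixed functional of this pair. Hence the law of the stopped solution of \eqref{lim} is unique, and we let $k\to\infty$.

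\emph{Step 3.} Let $\delta\in(0,1)$. Choose a smooth path $\varphi$ with $\varphi(0)=V(0)$ and $\varphi(1)=0$, whose $Y$-component is within $\delta$ of the constant $-X(0)$ in $L^1(0,1)$. We claim that $\sup_{[0,1]}|V-\varphi|<\delta$ with positive probability.

Indeed, given $k>0$, an equivalent change of measure turns the equation of $V$ into
$$
d(V-\varphi)=-k(V-\varphi)\,ds+d\mathcal N
$$
until $|V-\varphi|$ reaches $\delta$. Here $\mathcal N$ is a martingale whose bracket has density at most $C$. So $V-\varphi=\int_0^se^{-k(s-u)}d\mathcal N(u)$ up to that time. Integrating by parts, we bound this integral in terms of the modulus of continuity of $\mathcal N$. It therefore tends to $0$ uniformly on $[0,1]$, in probability, as $k\to\infty$. The claim follows by taking $k$ large.

On this event we apply \eqref{skor} with $X'(s)=(1-s)X(0)$, $Y'=-X(0)$ and $L'=0$. We get $|X(1)|\le C\delta$ and $|V(1)|\le\delta$. It remains to take $\delta$ small.
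\end{proof}

\section{The strong shear regime}

We can now combine the previous results. We start with the uniform ergodicity of the rescaled chain.

\begin{thm}\label{harris}
For all small $\eps$, all $p$ and all $s\ge0$,
\begin{equation}\label{ergodic}
\tv{Q^\eps_s(p,\cdot)-\mu^\eps}\le C\,U(p)\,e^{-cs}.
\end{equation}
\end{thm}

\begin{proof}
Let $r,s_0$ be given by Lemma \ref{overlap}, and let $T=1+s_0$. By \eqref{drift}, $Q^\eps_TU\le\theta U+C_0$ with $\theta<1$. Put $K=4C_0/(1-\theta)$.

\emph{Step 1.} There is $\alpha>0$ such that $Q^\eps_1(p,B_r)\ge\alpha$ whenever $\eps$ is small and $U(p)\le K$. If not, there would be $\eps_n\to0$ and points $p_n$ with $U(p_n)\le K$ and $Q_1^{\eps_n}(p_n,B_r)\to0$. The sequence $p_n$ is bounded. By Proposition \ref{comp}, a subsequence of the corresponding processes converges to a solution of \eqref{lim} with a deterministic starting point. As $B_r$ is open, this solution would lie in $B_r$ at time $1$ with probability zero, contradicting Proposition \ref{uniq}.

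Running two copies independently up to time $1$ and then using Lemma \ref{overlap}, we obtain
\begin{equation}\label{small}
\tv{Q^\eps_T(p,\cdot)-Q^\eps_T(p',\cdot)}\le1-\alpha^2/2\qquad\text{if }U(p),U(p')\le K .
\end{equation}

\emph{Step 2.} We conclude as in \cite{HM}. For $\beta>0$, consider the distance
$$
\varrho(p,p')=\big(1+\beta U(p)+\beta U(p')\big)\mathbf 1_{p\ne p'}\,.
$$
Let $p\neq p'$, put $m=U(p)+U(p')$, and take a maximal coupling of $Q^\eps_T(p,\cdot)$ and $Q^\eps_T(p',\cdot)$. If $m\ge K$, the mean of $\varrho$ under this coupling is at most
$$
1+\beta(\theta m+2C_0)\le1+\tfrac{1+\theta}2\,\beta m .
$$
If $m<K$, by \eqref{small} it is at most $1-\alpha^2/2+\beta(K+2C_0)$, which is less than $1-\alpha^2/4$ once $\beta$ is fixed small enough. In both cases the mean is at most $\theta_1\varrho(p,p')$, with $\theta_1<1$ independent of $\eps$. We iterate, and integrate in $p'$ against $\mu^\eps$ using \eqref{drift}. Since $U\ge c$ and the total variation distance to $\mu^\eps$ is nonincreasing in time, we get \eqref{ergodic}.
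\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: upper bounds in (i).} Recall that $s=\gamma^{2/3}t$. If $d=3$, we have $U\le C\eps^{-6}=C\gamma^2$ on the whole configuration space. If $d=2$, we have $Q^\eps_1U\le C$ by Corollary \ref{cor}. In both cases \eqref{ergodic} gives the exponential estimate, and hence the upper bound for $T_\gamma$.

\emph{Step 2: lower bounds in (i).} Let $d=2$, and consider the two starting points $X=(\pm\frac14,0,\dots,0)$, $Y=0$. In the balls of radius $1/8$ around them, the coefficients of \eqref{resc} are bounded uniformly in $\eps$. So there is $s_1>0$ such that each of the two solutions stays in its ball up to time $s_1$ with probability at least $9/10$. The two laws at time $s_1$ are then at distance at least $4/5$. One of them is at distance at least $2/5$ from $\mu^\eps$, whence $T_\gamma\ge s_1\eps^2$.

Let $d=3$, and start from $x=y=0$, $z=(\frac12,\dots,\frac12)$. The function $f=\log(1+\|Z\|^2)$ satisfies $f\le2\log(1/\eps)+C_2$ everywhere, and $f\ge2\log(1/\eps)-C$ at the starting point. By \eqref{drifts}, $\cG f\ge-C(1+|\ell|)$. Thus \eqref{tension} gives
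$$
\E\big[2\log(1/\eps)+C_2-f(p(s))\big]\le C(1+s).
$$
The variable in brackets is nonnegative. Take $s=c_2\log(1/\eps)$ with $c_2$ small. For small $\eps$, Markov's inequality shows that $f(p(s))\ge\log(1/\eps)$ with probability at least $3/4$. On the other hand, $\mu^\eps\{f\ge\log(1/\eps)\}\le C\eps$ by \eqref{drift}. Therefore $T_\gamma\ge c_2\,\eps^2\log(1/\eps)$.

\emph{Step 3: proof of (ii).} By Propositions \ref{comp} and \ref{uniq}, $Q^\eps_s(0,\cdot)$ converges weakly to the law $\nu_s$, at time $s$, of the solution of \eqref{lim} starting from the origin. The measures $\mu^\eps$ are tight by \eqref{drift}. By \eqref{ergodic}, any weak limit $\mu_*$ satisfies $\tv{\nu_s-\mu_*}\le Ce^{-cs}$. Hence $\mu^\eps$ converges to $\mu_*=\lim_{s\to\infty}\nu_s$.

We apply Propositions \ref{comp} and \ref{uniq} once more, with initial laws $\mu^\eps$. They show that the stationary processes, together with $L$, converge to the solution of \eqref{lim} with initial law $\mu_*$. The limit $(X,V)$ is stationary. Its law is determined by \eqref{lim}, in which the spring laws do not appear.

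\emph{Step 4: proof of (iii).} In the rescaled variables, stationarity gives
\begin{align*}
\gamma^{2/3}\eta(\gamma)&=\E\sum_i\int_0^1X_iY_i\,dL_i\,,\\
\gamma^{4/3}\Psi(\gamma)&=\E\sum_i\int_0^1(X_i^2-\eps^2Y_i^2)\,dL_i\,.
\end{align*}
Both random sums are bounded in absolute value by $C\int_0^1R|\ell|\,ds$, which is bounded in $L^2$ by \eqref{drift} and \eqref{tension}. By Step 3 they converge in law, so their expectations converge. The limits are
\begin{equation}\label{constants}
\eta_*=\E\sum_i\int_0^1X_iY_i\,dL_i\,,\qquad\Psi_*=\E\sum_iL_i(1)\,,
\end{equation}
computed for the stationary solution of \eqref{lim}.

It remains to check that they are positive. By \eqref{drift} and Fatou's lemma, $\int|Y|^2d\mu_*<\infty$. We apply It\^o's formula to $\langle X,Y\rangle$ along the stationary solution. We use $\sA=A+O(h)$, $\mathcal B^y=A\diag(Y)+O(h|Y|)$ and $|\dot L|\le C|Y|$. This yields
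$$
2\eta_*=\big(1+O(h)\big)\int\|Y\|^2\,d\mu_*\,.
$$
The last integral is positive, because $Y$ has nonzero quadratic variation. So $\eta_*>0$ for small $h$. By \eqref{constants}, $L(1)$ is then nonzero with positive probability, and $\Psi_*>0$. The proof is complete.
\end{proof}

\begin{rem}
For the free-draining chain, system \eqref{lim} reads
$$
dX=Y\,ds-A\diag(X)\,dL\,,\qquad dY=-A\diag(Y)\,dL+\sqrt{2}\,A^{1/2}\,dw\,,
$$
and $Z$ solves the same equation as $Y$ with an independent noise. It\^o's formula for $\langle X,Y\rangle$ and $\|X\|^2$ gives $\eta_*=\frac12\int\|Y\|^2d\mu_*$ and $\Psi_*=\int\langle X,Y\rangle\,d\mu_*$. The pair $(X,Y)$ does not depend on $Z$. Thus the two constants are the same in the plane and in space, although the mixing times differ by a logarithm.
\end{rem}

\end{document}
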